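\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\bbk}{\mathbb K}
\newcommand{\bbl}{\mathbb L}
\newcommand{\bbem}{\mathbb{EM}}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\two}{\mathbf 2}
\newcommand{\su}{\mathsf u}
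\newcommand{\sff}{\mathsf f}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Mnd}{Mnd}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cmp}{Cmp}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Img}{Im}

\title{Does the 2-category of monads have\\ a universal property of its own?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Miranda characterized the 2-functor $\Mnd(\ck)\to\EM(\ck)$ as an
enriched free completion of the identity 2-functor on $\ck$. We give a
universal property of $\Mnd(\ck)$ alone. Equipped with the class of monad
morphisms whose underlying 1-cell is invertible, it is the free completion
of $\ck$ under \emph{images of monads}. This holds against a strictly
larger class of targets than the enriched universal property. Some such
structure is unavoidable: there is no property of 2-categories with respect
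to which $\Mnd(\ck)$ is always free on $\ck$. We also extend the enriched
theorem from identity 2-functors to all 2-functors which are the identity
on objects and 1-cells.
\end{abstract}

\section{Introduction}

The monads in a 2-category $\ck$ are the objects of two different
2-categories. The first is Street's $\Mnd(\ck)$ \cite{ftm}. The second is
the $\EM(\ck)$ of Lack and Street \cite{ftm2}, which differs from the first
only in its 2-cells; a recent account of both is \cite{Fairbanks}. The
second is explained by a universal property, since it results from freely
adjoining Eilenberg-Moore objects to $\ck$.

Lack and Miranda \cite{LM} raised the problem of explaining $\Mnd(\ck)$ in a
similar way, and solved a modified version of it. They treat a 2-functor
which is the identity on objects and 1-cells as a single enriched category,
called a $\BO$-category, having ``tight'' and ``loose'' 2-cells. Their main
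theorem says that $\Mnd(\ck)\to\EM(\ck)$ is the free completion of
$1\colon\ck\to\ck$ under a $\BO$-enriched form of Eilenberg-Moore object.
This describes maps out of $\Mnd(\ck)$ only when the target has a second
supply of 2-cells, able to receive those of $\EM(\ck)$.

Here we solve the unmodified problem. In $\Mnd(\ck)$, a monad $t$ on an
object $A$ of $\ck$ acquires a factorization
\[ (A,1)\longrightarrow (A,t)\longrightarrow (A,1). \]
The two factors are not in general adjoint. But the second has invertible
underlying 1-cell, and the factorization is universal among factorizations
through such 1-cells. We call it the \emph{image} of the monad. Images make
sense in any 2-category with a suitable class of ``marked'' 1-cells; the
main requirement is that these create split coequalizers, as in Beck's
theorem. Our main result is that \emph{$\Mnd(\ck)$ is the free completion
of $\ck$ under images of monads}.

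The tight part of any $\BO$-category with enriched Eilenberg-Moore objects
has a marking whose images are these Eilenberg-Moore objects, and for such
targets our universal property agrees with that of \cite{LM}. There are
other targets, however, even among markings of $\Cat$. We also strengthen
the theorem of \cite{LM} in a second direction, by describing the free
completion of an arbitrary $\BO$-category.

One would like to do without the marking as well, and to characterize
$\Mnd(\ck)$ as the free 2-category on $\ck$ having some property. We prove
that this is impossible, whatever the property and whatever the unit
$\ck\to\Mnd(\ck)$. Thus extra 2-cells are unnecessary, but extra structure
is necessary.

The model for our theorem is the fact that an arrow category is the free
category with a factorization system \cite{KT}, along with Garner's
analogue for the Isbell envelope \cite{Garner}. Our definition of image
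adapts to monads the ``right $\mathcal M$-factorizations'' of \cite{DT}.
The use of 2-categories with a distinguished class of 1-cells follows
\cite{enhanced}.

Section~\ref{sect:beck} collects what we need about split coequalizers,
and Section~\ref{sect:marked} introduces markings and images. In
Section~\ref{sect:BO} we complete an arbitrary $\BO$-category
(Theorem~\ref{thm:BO}) and compare $\BO$-categories with marked
2-categories. Section~\ref{sect:main} leads up to the main result,
Theorem~\ref{thm:main}. In Section~\ref{sect:property} we prove that no
property will do (Theorem~\ref{thm:no}), and show where the analogy with
factorization systems stops.

\section{Beck morphisms}\label{sect:beck}

Our 2-categories, 2-functors and limits are strict unless we say otherwise.
Horizontal composition is written as juxtaposition and vertical composition
with a dot. A monad $t$ has unit $\eta$ and multiplication $\mu$, with
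superscripts when needed.

\begin{definition}
A functor $P\colon\cx\to\cy$ is \emph{Beck} if it is faithful and has the
following property. Whenever $a,b\colon x\to y$ are morphisms of $\cx$ and
$q\colon Py\to z$ is a split coequalizer of $Pa$ and $Pb$, there is exactly
one morphism $\bar q$ with domain $y$ and $P\bar q=q$, and this $\bar q$ is
a coequalizer of $a$ and $b$. A 1-cell $m$ of a 2-category $\cl$ is
\emph{Beck} if each functor $\cl(X,m)$ is so.
\end{definition}

No left adjoint is assumed. Forgetful functors from Eilenberg-Moore
categories are Beck \cite[Section~VI.7]{CWM}, and the condition is
unaffected by composing with isomorphisms. The following facts are standard.

\begin{lemma}\label{lem:closure}
Let $P\colon\cx\to\cy$ be a functor.
\begin{enumerate}[(i)]
\item If $P$ is Beck then so is its pullback along any $R\colon\cy'\to\cy$.
\item If $Q$ and $QP$ are Beck then so is $P$.
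\item Let $P$ be Beck, and let $\bar S$ be a monad on $\cx$ with
$P\bar S=SP$ for some endofunctor $S$ of $\cy$. Then $PV$ is Beck, where
$V\colon\cx^{\bar S}\to\cx$ is the forgetful functor.
\end{enumerate}
\end{lemma}

\begin{proof}
Faithfulness is clear in each case. Take a parallel pair in the domain of
the functor in question, and a split coequalizer $q$ of its image.

(i) The split coequalizer $Rq$ has a unique lifting $\bar q$ along $P$, so
$(\bar q,q)$ is the unique lifting of $q$. It is a coequalizer because its
images in $\cx$, $\cy'$ and $\cy$ are.

(ii) The split coequalizer $Qq$ has a unique lifting $\bar q$ along $QP$,
which is a coequalizer. Both $P\bar q$ and $q$ lift $Qq$ along $Q$, so they
are equal. Any lifting of $q$ along $P$ lifts $Qq$ along $QP$, and so is
$\bar q$.

(iii) Let $\bar q$ be the unique lifting of $q$ along $P$. Each
$\bar S^n\bar q$ lifts the split coequalizer $S^nq$, and so is a coequalizer
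of the corresponding pair. Now use the fact that $V$ creates those
coequalizers which are preserved by $\bar S$ and $\bar S^2$.
\end{proof}

Let $m\colon Y\to B$ be a Beck morphism in $\cl$. We say that a 2-cell
$mh\to mh'$ \emph{lifts to $h\to h'$} if it is $m\beta$ for some,
necessarily unique, $\beta\colon h\to h'$.

\begin{definition}
Let $t$ be a monad on $A$. A \emph{$t$-square into $m$} is a pair $(g,h)$
making
\[ \xymatrix{ A \ar[r]^h \ar[d]_t & Y \ar[d]^m \\ A \ar[r]_g & B } \]
commute, and such that $g\mu$ lifts to $ht\to h$. A morphism
$(g,h)\to(g',h')$ is a 2-cell $\gamma\colon g\to g'$ such that $\gamma t$
lifts to $h\to h'$. These form a category $\Sq(t,m)$.
\end{definition}

By a \emph{$t$-algebra} we mean a 1-cell $x\colon X\to A$ with an action
$\xi\colon tx\to x$. The next lemma is the construction at the heart of
Beck's theorem.

\begin{lemma}\label{lem:lift}
Let $(g,h)$ be a $t$-square into a Beck morphism $m\colon Y\to B$. For each
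$t$-algebra $(x,\xi)$ there is a unique $h_\xi\colon X\to Y$ such that
$mh_\xi=gx$ and $g\xi$ lifts to $hx\to h_\xi$. Moreover:
\begin{enumerate}[(i)]
\item $h_{\xi k}=h_\xi k$ for each $k\colon X'\to X$, and $h_\mu=h$;
\item if $\gamma\colon(g,h)\to(g',h')$ is a morphism of $t$-squares and
$\alpha\colon(x,\xi)\to(x',\xi')$ is a morphism of algebras, then
$\gamma\alpha\colon gx\to g'x'$ lifts to $h_\xi\to h'_{\xi'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon ht\to h$ lift $g\mu$. Composition with $m$ sends the pair
$\rho x,h\xi\colon htx\to hx$ to the pair $g\mu x,gt\xi$, which has the
split coequalizer $g\xi$. This gives the existence and uniqueness of
$h_\xi$, and (i) follows from the uniqueness.

For (ii), let $\beta\colon h\to h'$ lift $\gamma t$. Then $\beta t\alpha$
and $\beta\alpha$ form a morphism between the two parallel pairs, since
this is so after composing with $m$. They induce a 2-cell
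$\delta\colon h_\xi\to h'_{\xi'}$ between the coequalizers, and
$m\delta\cdot g\xi=g'\xi'\cdot\gamma t\alpha=\gamma\alpha\cdot g\xi$. As
$g\xi$ is a split epimorphism, $m\delta=\gamma\alpha$.
\end{proof}

\section{Marked 2-categories}\label{sect:marked}

\subsection{Images of monads}

\begin{definition}
A \emph{marked 2-category} is a 2-category with a class of Beck morphisms,
called \emph{marked}, such that:
\begin{enumerate}[(M1)]
\item identities are marked, and so is the composite of a marked 1-cell
with an isomorphism on either side;
\item if $m$ and $mn$ are marked then so is $n$.
\end{enumerate}
A 2-functor is \emph{marked} if it preserves marked 1-cells.
\end{definition}

Let $t$ be a monad on $A$, and suppose that $t=uf$, where $u\colon E\to A$
is Beck and $\mu$ lifts to $ft\to f$. For a Beck morphism $m\colon Y\to B$,
the hom-category $\cl^\two(u,m)$ of the 2-category of arrows has as objects
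the pairs $(g\colon A\to B,\ k\colon E\to Y)$ with $mk=gu$. There is a
functor
\begin{equation}\label{eq:image}
\cl^\two(u,m)\to\Sq(t,m),\qquad (g,k)\mapsto(g,kf).
\end{equation}

\begin{definition}
In a marked 2-category, such a pair $(u,f)$ is an \emph{image} of $t$ if
$u$ is marked and \eqref{eq:image} is an isomorphism for every marked $m$.
A 2-functor is \emph{image-preserving} if it is marked and sends images to
images.
\end{definition}

Explicitly, invertibility of \eqref{eq:image} says the following.
\begin{itemize}
\item[(I1)] For each $t$-square $(g,h)$ into $m$ there is a unique $k$ with
$mk=gu$ and $kf=h$.
\item[(I2)] Suppose $mk=gu$, $mk'=g'u$ and $\gamma\colon g\to g'$. If
$\gamma t$ lifts to $kf\to k'f$, then $\gamma u$ lifts to $k\to k'$.
\end{itemize}
By (I1), any two images of $t$ are related by a unique isomorphism commuting
with both factors. The identity monad on $A$ has image $(1_A,1_A)$.

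Beck morphisms, like monadic functors, need not compose, and we ask only for
those composites which we shall use. Say that a monad $\bar s$ on $E$
\emph{lies over} a monad $s$ on $A$, along $u\colon E\to A$, if
$u\bar s=su$, $u\eta^{\bar s}=\eta^su$ and $u\mu^{\bar s}=\mu^su$.

\begin{definition}\label{defn:complete}
A marked 2-category is \emph{image-complete} if every monad has an image
and the following holds.
\begin{itemize}
\item[(C)] If $(u,f)$ is an image of some monad, and $(v,w)$ is an image of
a monad which lies over a monad along $u$, then $uv$ is marked.
\end{itemize}
\end{definition}

Condition (C) is automatic if the marked 1-cells are closed under
composition, in which case we have an enhanced 2-category in the sense of
\cite{enhanced}.

\subsection{Examples}

\begin{example}\label{ex:iso}
Any 2-category is image-complete if we mark just the isomorphisms. The image
of $t$ is then $(1_A,t)$.
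\end{example}

At the other extreme we may mark all Beck morphisms, by
Lemma~\ref{lem:closure}(ii).

\begin{proposition}\label{prop:EM}
Let $u\colon A^t\to A$ be an Eilenberg-Moore object, with its canonical left
adjoint $f$. Then $(u,f)$ is an image of $t$ for the marking by all Beck
morphisms. A 2-category with Eilenberg-Moore objects is image-complete for
this marking.
\end{proposition}

\begin{proof}
Certainly $u$ is Beck. Let $\varepsilon$ be the counit and
$\chi=u\varepsilon$ the universal action, so that $\varepsilon f$ lifts
$\chi f=\mu$. Given a $t$-square $(g,h)$ into a Beck morphism $m$,
Lemma~\ref{lem:lift} gives $mh_\chi=gu$ and $h_\chi f=h_\mu=h$. If also
$mk=gu$ and $kf=h$, then $k\varepsilon\colon hu\to k$ lifts $g\chi$, and so
$k=h_\chi$. This proves (I1), and (I2) is Lemma~\ref{lem:lift}(ii). Finally
(C) follows from Lemma~\ref{lem:closure}(iii), applied to hom-categories.
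\end{proof}

\begin{example}\label{ex:retract}
In $\Cat$, mark those functors which are fully faithful and injective on
objects, and whose image is closed under retracts. Such functors are Beck,
since the vertex of a split coequalizer is a retract and fully faithful
functors reflect coequalizers. The class is stable under each $\Cat(X,-)$,
so it consists of Beck morphisms. It satisfies (M1) and (M2) and is closed
under composition. The image of a monad $t$ on $A$ is the full subcategory
of $A$ on the retracts of the objects $ta$. Thus $\Cat$ is image-complete
for this marking too.
\end{example}

\section{$\BO$-enriched Eilenberg-Moore objects}\label{sect:BO}

\subsection{The 2-categories $\Mnd(\ck)$ and $\EM(\ck)$}

We recall what we need from \cite{ftm,ftm2}. A 1-cell
$(g,\phi)\colon(A,t)\to(B,s)$ of $\Mnd(\ck)$ consists of $g\colon A\to B$
and $\phi\colon sg\to gt$ with $\phi\cdot\eta g=g\eta$ and
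$\phi\cdot\mu g=g\mu\cdot\phi t\cdot s\phi$. Composition is given by
$(g',\phi')(g,\phi)=(g'g,\,g'\phi\cdot\phi'g)$. A 2-cell
$(g,\phi)\to(g',\phi')$ is a 2-cell $\alpha\colon g\to g'$ with
\begin{equation}\label{eq:mnd}
\alpha t\cdot\phi=\phi'\cdot s\alpha .
\end{equation}
Write $U\colon\Mnd(\ck)\to\ck$ for the forgetful 2-functor, and
$\Id\colon\ck\to\Mnd(\ck)$ for the inclusion of the identity monads. Then
$U$ induces isomorphisms $\Mnd(\ck)((A,t),\Id B)\cong\ck(A,B)$, while the
1-cells $\Id X\to(A,t)$ are the $t$-algebras with domain $X$. Put
\[ \su_t=(1,\eta)\colon(A,t)\to\Id A,\qquad
   \sff_t=(t,\mu)\colon\Id A\to(A,t). \]
The $\su_t$ form a 2-natural transformation $1\to\Id U$.

A monad on $(A,t)$ in $\Mnd(\ck)$ is a monad $s$ on $A$ together with a
distributive law $\lambda\colon ts\to st$. The composite monad $st$ has
multiplication
\begin{equation}\label{eq:mult}
\mu^{st}=s\mu^t\cdot\mu^stt\cdot s\lambda t .
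\end{equation}
There are 1-cells
\begin{equation}\label{eq:vw}
\sv=(1,\eta^st)\colon(A,st)\to(A,t),\qquad
\sw=(s,\,\mu^st\cdot s\lambda)\colon(A,t)\to(A,st)
\end{equation}
with $\sv\sw=(s,\lambda)$, $\su_t\sv=\su_{st}$ and $\sw\sff_t=\sff_{st}$.
When $t=1$ they are $\su_s$ and $\sff_s$.

The 2-category $\EM(\ck)$ has the objects and 1-cells of $\Mnd(\ck)$. A
2-cell $(g,\phi)\to(g',\phi')$ is a 2-cell $\rho\colon g\to g't$ with
\begin{equation}\label{eq:em}
g'\mu\cdot\rho t\cdot\phi=g'\mu\cdot\phi't\cdot s\rho ,
\end{equation}
and whiskering by $\su_s$ leaves $\rho$ unchanged. The 2-functor
$\Mnd(\ck)\to\EM(\ck)$ sends $\alpha$ to $g'\eta\cdot\alpha$. We use the
following results of \cite[Sections~1--3]{ftm2}.
\begin{enumerate}[(E1)]
\item $\Id\colon\ck\to\EM(\ck)$ is the free completion under
Eilenberg-Moore objects, and $\su_t$ exhibits $(A,t)$ as the
Eilenberg-Moore object of $\Id t$.
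\item Every monad on $(A,t)$ in $\EM(\ck)$ has an Eilenberg-Moore object
$(A,r)\to(A,t)$ whose underlying 1-cell is $1_A$. For the monad coming from
a distributive law this is $\sv$, with canonical left adjoint $\sw$.
\end{enumerate}

\subsection{The completion of an arbitrary $\BO$-category}

Following \cite{LM}, let $\BO$ be the cartesian closed category whose
objects are the identity-on-objects functors. A $\BO$-category $\bbl$
amounts to a 2-functor $\cl_\tau\to\cl_\ell$ which is the identity on
objects and 1-cells. We call $\cl_\tau$ and $\cl_\ell$ its \emph{tight} and
\emph{loose} parts, and regard a 2-category $\ck$ as the $\BO$-category
$1\colon\ck\to\ck$. Call a 1-cell $m\colon Y\to B$ of $\bbl$
\emph{cartesian} if
\[ \xymatrix@C3.5pc{
\cl_\tau(X,Y) \ar[r]^{\cl_\tau(X,m)} \ar[d] & \cl_\tau(X,B) \ar[d] \\
\cl_\ell(X,Y) \ar[r]_{\cl_\ell(X,m)} & \cl_\ell(X,B) } \]
is a pullback for all $X$. Isomorphisms are cartesian; and if $m$ is
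cartesian, then $mn$ is cartesian just when $n$ is.

We take two facts from \cite[Section~4]{LM}. First, there is a
$\BO$-weighted limit, the \emph{enhanced Eilenberg-Moore object} of a monad
in $\cl_\ell$, which is precisely an Eilenberg-Moore object
$u\colon A^t\to A$ in $\cl_\ell$ with $u$ cartesian. Second, the dual
\emph{enhanced Kleisli object} is formed in the $\BO$-category $\BO$ itself
by leaving the tight part (the domain) unchanged and taking the Kleisli
category of the loose part (the codomain).

For a $\BO$-category $\bbk$, let $\bbem(\bbk)$ be the $\BO$-category
\[ \Mnd(\ck_\ell)\times_{\ck_\ell}\ck_\tau\longrightarrow\Mnd(\ck_\ell)
   \longrightarrow\EM(\ck_\ell). \]
Thus monads and their morphisms are formed using loose 2-cells, and a tight
2-cell between them is a tight 2-cell of $\bbk$ which satisfies
\eqref{eq:mnd} in $\ck_\ell$. For a 2-category $\ck$, the $\BO$-category
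$\bbem(\ck)$ is $\Mnd(\ck)\to\EM(\ck)$, and in this case the following is
the main theorem of \cite{LM}.

\begin{theorem}\label{thm:BO}
For every $\BO$-category $\bbk$, the inclusion
$\Id\colon\bbk\to\bbem(\bbk)$ is the free completion under enhanced
Eilenberg-Moore objects.
\end{theorem}

\begin{proof}
We use the dual of \cite[Proposition~5.62]{Kelly}. It says that a
$\cv$-functor $J\colon\mathcal A\to\mathcal B$ is the free completion under
a class of limits if and only if $J$ is fully faithful, $\mathcal B$ has
the limits, $\mathcal B$ is the closure of $\mathcal A$ under them, and each
$\mathcal B(-,JB)$ sends them to colimits in $\cv$. Clearly $\Id$ is fully
faithful.

For $\rho=g'\eta\cdot\alpha$, equation \eqref{eq:em} reduces to
\eqref{eq:mnd}. Hence a tight 2-cell between 1-cells into $(B,s)$ is the
same as a loose one $\rho$ together with a tight 2-cell lying over
$\su_s\rho$. In other words $\su_s$ is cartesian. By (E1), every object of
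$\bbem(\bbk)$ is therefore the enhanced Eilenberg-Moore object of a monad
from $\bbk$.

Given a loose monad on $(A,t)$, let $v\colon(A,r)\to(A,t)$ be its
Eilenberg-Moore object in $\EM(\ck_\ell)$, as in (E2). Since
$\su_tv=\su_r$, the 1-cell $v$ is cartesian. So $\bbem(\bbk)$ has enhanced
Eilenberg-Moore objects.

Finally, consider the morphism $\bbem(\bbk)(v,\Id B)$ of $\BO$. Its tight
part is identified with the identity of $\ck_\tau(A,B)$. Its loose part is
$\EM(\ck_\ell)(v,\Id B)$, which is a Kleisli object in $\Cat$ by (E1) and
the criterion above with $\cv=\Cat$. It is therefore an enhanced Kleisli
object in $\BO$.
\end{proof}

\subsection{The marking of a $\BO$-category}

\begin{proposition}\label{prop:BO-marking}
Let $\bbl$ be a $\BO$-category. The cartesian 1-cells which are Beck in
$\cl_\ell$ form a marking of $\cl_\tau$. If $t$ is a monad in $\cl_\tau$
whose underlying loose monad has an enhanced Eilenberg-Moore object $u$,
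with canonical left adjoint $f$, then $(u,f)$ is an image of $t$. If $\bbl$
has enhanced Eilenberg-Moore objects then $\cl_\tau$ is image-complete.
\end{proposition}

\begin{proof}
These 1-cells are Beck in $\cl_\tau$ by Lemma~\ref{lem:closure}(i). They
satisfy (M1) and (M2) because the cartesian 1-cells and the Beck morphisms
of $\cl_\ell$ both do. If $m$ is one of them, then a tight 2-cell
$mh\to mh'$ lifts to $h\to h'$ in $\cl_\tau$ just when its underlying loose
2-cell does so in $\cl_\ell$. Hence $\mu$ lifts to $ft\to f$ in
$\cl_\tau$, and (I1) and (I2) in $\cl_\tau$ follow from (I1) and (I2) in
$\cl_\ell$, which hold by Proposition~\ref{prop:EM}. So does (C), because
cartesian 1-cells compose.
\end{proof}

The following shows that images are strictly more general.

\begin{proposition}\label{prop:not-BO}
There is no $\BO$-category $\bbl$ with $\cl_\tau=\Cat$ for which the images
of Example~\ref{ex:retract} are Eilenberg-Moore objects in $\cl_\ell$.
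\end{proposition}

\begin{proof}
Suppose there were one. For a monad $t$ on a category $A$, an object
$a\colon1\to A$ would then have exactly one $t$-algebra structure in
$\cl_\ell$ if it is a retract of some $tb$, and none otherwise. Let $A$ be a
skeleton of the category of finite sets. Write $\alpha\sim\beta$ if
parallel morphisms of $A$ become equal in $\cl_\ell(1,A)$. This is a
congruence, preserved by every endofunctor of $A$.

The set $2$ has two algebra structures for the monad $(-)+1$. They must be
related by $\sim$, and hence so are the two maps $1\to2$. Applying
$2\times(-)$ and composing with conjunction $2\times2\to2$, we find that
$1_2\sim c$ for a constant map $c$. The value $1\to2$ of $c$ is then an
algebra structure on $2$ in $\cl_\ell$ for the monad constant at $1$. But
$2$ is not a retract of $1$.
\end{proof}

\section{The universal property of $\Mnd(\ck)$}\label{sect:main}

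\subsection{Images in $\Mnd(\ck)$}

From now on, a 1-cell $p$ of $\Mnd(\ck)$ is \emph{marked} when $Up$ is an
isomorphism.

\begin{proposition}\label{prop:Mnd-complete}
This makes $\Mnd(\ck)$ an image-complete marked 2-category, in which the
image of a monad $(s,\lambda)$ on $(A,t)$ is the pair $(\sv,\sw)$ of
\eqref{eq:vw}. For every 2-functor $F$, the 2-functor $\Mnd(F)$ is
image-preserving.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:BO-marking}, applied to $\bbem(\ck)$, gives an
auxiliary marking of $\Mnd(\ck)$, which contains each $\su_t$. If
$p\colon(A,t)\to(B,s)$ has $Up$ invertible, then
$\su_sp=\Id(Up)\,\su_t$ shows that $p$ belongs to the auxiliary marking. In
particular $p$ is Beck. Conditions (M1), (M2) and closure under composition
are clear.

By (E2), $\sv$ is an Eilenberg-Moore object in $\EM(\ck)$, and we have just
seen that it is cartesian. So $(\sv,\sw)$ is an image for the auxiliary
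marking. As $U\sv=1$, it is also an image for the smaller marking. The last
sentence is clear from \eqref{eq:vw}.
\end{proof}

In particular $(\su_t,\sff_t)$ is an image of $\Id t$.

\subsection{The image 2-functor}

Let $\cl$ be image-complete. Choose for each monad $(A,t)$ an image
$(u_t,f_t)$, with $u_t\colon E_t\to A$, taking $(1_A,1_A)$ for identity
monads. Write $\nu_t\colon f_tt\to f_t$ for the lifting of $\mu$.

\begin{proposition}\label{prop:I}
For each $p=(g,\phi)\colon(A,t)\to(B,s)$ in $\Mnd(\cl)$ there is a unique
$Ip\colon E_t\to E_s$ such that $u_s\,Ip=gu_t$ and $\phi$ lifts to
$f_sg\to Ip\,f_t$. These form a marked 2-functor $I\colon\Mnd(\cl)\to\cl$,
given on 2-cells by $u_s\,I\alpha=\alpha u_t$. It satisfies $I\Id=1$,
$I\su_t=u_t$ and $I\sff_t=f_t$.
\end{proposition}

\begin{proof}
The 2-cell $\xi=g\mu\cdot\phi t$ makes $gt$ an $s$-algebra. Apply
Lemma~\ref{lem:lift} to the $s$-square $(1_B,f_s)$ into $u_s$, and put
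$h=(f_s)_\xi$. Then $u_sh=gt$. Since $g\mu\colon(gtt,\xi t)\to(gt,\xi)$ is a
morphism of algebras, it lifts to $ht\to h$. Thus $(g,h)$ is a $t$-square
into $u_s$, and there is a unique $k$ with $u_sk=gu_t$ and $kf_t=h$. The
2-cell $\phi=\xi\cdot sg\eta$ lifts to $f_sg\to f_sgt\to h$, so $k$ has the
required properties.

If $k'$ also has them, with $\tilde\phi\colon f_sg\to k'f_t$ lifting $\phi$,
then $k'\nu_t\cdot\tilde\phi t\colon f_sgt\to k'f_t$ lifts $\xi$. Hence
$k'f_t=h$ and $k'=k$.

Identities are preserved, by the uniqueness. So are composites: if
$p'=(g',\phi')\colon(B,s)\to(C,r)$, then $g'\phi\cdot\phi'g$ lifts to
\[ f_rg'g\longrightarrow Ip'\,f_sg\longrightarrow Ip'\,Ip\,f_t . \]
For a 2-cell $\alpha\colon p\to q$, the 2-cell $\alpha t$ is a morphism
between the corresponding $s$-algebras, and so lifts to
$Ip\,f_t\to Iq\,f_t$. By (I2), $\alpha u_t$ lifts to a 2-cell
$I\alpha\colon Ip\to Iq$. Identity 2-cells and both compositions are
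preserved because composition with each $u_s$ is faithful.

The three displayed equations in the statement follow from the
characterizations of $Ip$ and $I\alpha$. If $g$ is invertible, then $Ip$ is
marked by (M1), (M2) and the equation $u_s\,Ip=gu_t$.
\end{proof}

\begin{proposition}\label{prop:I-preserves}
The 2-functor $I\colon\Mnd(\cl)\to\cl$ is image-preserving.
\end{proposition}

\begin{proof}
Let $(s,\lambda)$ be a monad on $(A,t)$, with image $(\sv,\sw)$. Then
$\bar s=I(s,\lambda)$ is a monad on $E_t$ lying over $s$ along $u_t$. Let
$(v,w)$ be an image of $\bar s$, with $v\colon Q\to E_t$, and let
$\omega\colon w\bar s\to w$ lift $\mu^{\bar s}$. By (C), $u_tv$ is marked.
Note that $u_tvw=su_t$.

The 1-cell $I\sv$ is marked and $(1,I\sw)$ is an $\bar s$-square into it, so
there is a $c\colon Q\to E_{st}$ with
\[ I\sv\,c=v,\qquad cw=I\sw . \]
It suffices to show that $c$ is invertible. We shall use the equations
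$u_t\,I\sv=u_{st}$ and $I\sw\,f_t=f_{st}$, which hold by
Proposition~\ref{prop:I}.

We have $u_tvwf_t=st$. Let $\tilde\lambda\colon f_ts\to\bar sf_t$ be the
lifting of $\lambda$. Composition with $u_tv$ sends
\[ \xymatrix@C3pc{
wf_tst \ar[r]^{w\tilde\lambda t} & w\bar sf_tt \ar[r]^{\omega f_tt} &
wf_tt \ar[r]^{w\nu_t} & wf_t } \]
to the multiplication \eqref{eq:mult}. Thus $(1_A,wf_t)$ is an $st$-square
into $u_tv$, and there is a $d\colon E_{st}\to Q$ with
\[ u_tvd=u_{st},\qquad df_{st}=wf_t . \]

We now use the uniqueness in (I1) three times. First,
$u_{st}cd=u_tvd=u_{st}$ and $cdf_{st}=I\sw\,f_t=f_{st}$, so uniqueness for
the image of $st$ gives $cd=1$. Second, the 1-cells $d\,I\sw$ and $w$ both
give $su_t$ when composed with $u_tv$, and both give $wf_t$ when composed
with $f_t$. So uniqueness for the image of $t$ gives $d\,I\sw=w$. Third,
$vdc=I\sv\,cdc=v$ and $dcw=d\,I\sw=w$, so uniqueness for the image of
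$\bar s$ gives $dc=1$.
\end{proof}

\subsection{Extending transformations}

Write $[\ck,\cl]$ for the 2-category of 2-functors, 2-natural
transformations and modifications.

\begin{proposition}\label{prop:Kan}
Let $\cl$ be any marked 2-category, and let $H,G\colon\Mnd(\ck)\to\cl$ be
2-functors. Suppose that, for each monad $t$ in $\ck$, the pair
$(H\su_t,H\sff_t)$ is an image of $H\Id t$ and $G\su_t$ is marked. Then
restriction along $\Id$ is an isomorphism of categories
\[ [\Mnd(\ck),\cl](H,G)\cong[\ck,\cl](H\Id,G\Id). \]
\end{proposition}

\begin{proof}
We suppress $\Id$ from the notation. Let $\theta$ be a 2-natural
transformation between the restrictions. For each monad $(A,t)$, the pair
$(\theta_A,\,G\sff_t\,\theta_A)$ is an $Ht$-square into $G\su_t$, because
$\theta_A\,H\mu=G\mu\,\theta_A$ and $\mu$ lifts to $\sff_tt\to\sff_t$. So
there is a unique $\theta_t\colon H(A,t)\to G(A,t)$ with
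\begin{equation}\label{eq:theta}
G\su_t\,\theta_t=\theta_A\,H\su_t,\qquad
\theta_t\,H\sff_t=G\sff_t\,\theta_A .
\end{equation}
For an identity monad this is $\theta_A$. Any 2-natural extension of
$\theta$ must satisfy \eqref{eq:theta}, so there is at most one. We check
that the $\theta_t$ are 2-natural.

First consider a 1-cell $y=(x,\xi)\colon X\to(B,s)$ whose domain lies in
$\ck$. The action $\xi$ defines a 2-cell $\hat\xi\colon\sff_sx\to y$ with
$\su_s\hat\xi=\xi$. The 2-cells $\theta_s\,H\hat\xi$ and
$G\hat\xi\,\theta_X$ both have domain $G\sff_s\,\theta_B\,Hx$, and both
lift $\theta_B\,H\xi=G\xi\,\theta_X$ along $G\su_s$. Apply the uniqueness
in Lemma~\ref{lem:lift} to the $Hs$-square
$(\theta_B,\,G\sff_s\,\theta_B)$ and the algebra $(Hx,H\xi)$. It shows that
the codomains agree, that is, $\theta_s\,Hy=Gy\,\theta_X$.

Now let $p=(g,\phi)\colon(A,t)\to(B,s)$ be arbitrary. Both $\theta_s\,Hp$
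and $Gp\,\theta_t$ give $\theta_B\,Hg\,H\su_t$ when composed with $G\su_s$.
By the previous paragraph with $y=p\sff_t$, we also have
\[ \theta_s\,Hp\,H\sff_t=Gp\,G\sff_t\,\theta_A=Gp\,\theta_t\,H\sff_t . \]
Hence $\theta_s\,Hp=Gp\,\theta_t$ by (I1). Naturality with respect to a
2-cell $\alpha$ may be checked after composing with $G\su_s$, where it
follows from naturality of $\theta$ with respect to $U\alpha$.

Finally let $\Gamma\colon\theta\to\theta'$ be a modification between
transformations of the restrictions. Then $\Gamma_A\,Ht=Gt\,\Gamma_A$ has
the lifting $G\sff_t\,\Gamma_A$. By (I2) there is a unique
$\Gamma_t\colon\theta_t\to\theta'_t$ with
$G\su_t\,\Gamma_t=\Gamma_A\,H\su_t$, an equation which any extension of
$\Gamma$ must satisfy. The modification axiom at $p$ may again be checked
after composing with $G\su_s$, where it follows from the axiom for $\Gamma$
at $g$.
\end{proof}

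\subsection{The free completion under images}

Write $\Img[\Mnd(\ck),\cl]$ for the full sub-2-category of
$[\Mnd(\ck),\cl]$ on the image-preserving 2-functors.

\begin{theorem}\label{thm:main}
For every 2-category $\ck$, the marked 2-category $\Mnd(\ck)$ is the free
image-complete marked 2-category on $\ck$. That is, it is image-complete,
and for every image-complete $\cl$, restriction along $\Id$ is an
equivalence of 2-categories
\[ \Img[\Mnd(\ck),\cl]\longrightarrow[\ck,\cl], \]
surjective on objects. Furthermore, an image-preserving extension of
$F\colon\ck\to\cl$ is a left Kan extension of $F$ along $\Id$ among all
marked 2-functors.
\end{theorem}

\begin{proof}
Image-completeness is Proposition~\ref{prop:Mnd-complete}. Given $F$, the
2-functor $I\circ\Mnd(F)$ is image-preserving by
Propositions~\ref{prop:Mnd-complete} and~\ref{prop:I-preserves}, and its
restriction is $F$. By Proposition~\ref{prop:Kan}, restriction is an
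isomorphism on hom-categories. The same proposition, with $G$ an arbitrary
marked 2-functor, gives the last sentence.
\end{proof}

The theorem of \cite{LM} concerns the targets supplied by
Proposition~\ref{prop:BO-marking}. For these the two universal properties
agree, so that the action on loose 2-cells comes at no extra cost.

\begin{corollary}
Let $\bbl$ be a $\BO$-category with enhanced Eilenberg-Moore objects.
Taking tight parts is an equivalence from the category of $\BO$-functors
$\bbem(\ck)\to\bbl$ preserving these limits to the category of
image-preserving 2-functors $\Mnd(\ck)\to\cl_\tau$.
\end{corollary}

\begin{proof}
The tight part of such a $\BO$-functor sends each $(\sv,\sw)$ to an image,
by Proposition~\ref{prop:BO-marking}. In particular it sends each $\su_t$ to
a marked 1-cell, and so it is marked by (M1) and (M2). By
Theorems~\ref{thm:BO} and~\ref{thm:main}, restriction makes both categories
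equivalent to that of 2-functors $\ck\to\cl_\tau$.
\end{proof}

\begin{remark}
Three 2-functors of \cite{ftm} now arise in the same way, as the
image-preserving extension of an identity 2-functor. If only the
isomorphisms are marked we obtain $U\colon\Mnd(\cl)\to\cl$. If $\cl$ has
Eilenberg-Moore objects and all Beck morphisms are marked, we obtain the
Eilenberg-Moore construction. If $\cl=\Mnd(\ck)$ we obtain the
composite-monad 2-functor $\Cmp\colon\Mnd(\Mnd(\ck))\to\Mnd(\ck)$, which is
the multiplication of Street's 2-monad $\Mnd$. In each case the named
2-functor restricts to the identity and sends the pairs $(\su,\sff)$ to
images, so is isomorphic to $I$ by Proposition~\ref{prop:Kan}.
\end{remark}

\begin{remark}
The condition on split coequalizers cannot be omitted. If we were allowed
to mark all faithful functors in $\Cat$, then (M1), (M2) and (C) would
hold, and the image of a monad would be its Kleisli category. An
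image-preserving extension of $1_{\Cat}$, applied to the 1-cells
$\Id1\to(A,t)$, would show that the underlying object of every $t$-algebra
has the form $ta$. This fails for the monad $\mathbb Z/2\times(-)$ on finite
sets.
\end{remark}

\section{Property and structure}\label{sect:property}

\subsection{No property will do}

Suppose that $\Mnd(\ck)$ were always the free 2-category on $\ck$ with some
property, such as the existence of certain limits and colimits. The
2-functors preserving the property would be closed under composition, and
would include the automorphisms of any 2-category having it. We show that
these two conditions already lead to a contradiction.

For a poset $P$, define a locally ordered 2-category $\cs_P$ whose objects
are the elements of $P$. There is one \emph{long} 1-cell $x\to y$ for all
$x$ and $y$. When $x\ge y$ there is also one \emph{short} 1-cell $x\to y$,
and a 2-cell from it to the long one. A composite is short just when both
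factors are.

Each object carries exactly two monads: the identity $t_0$ and the long
endomorphism $t_1$. A 1-cell $g\colon x\to y$ underlies a monad morphism
$(x,t_i)\to(y,t_j)$, necessarily unique, just when $t_jg\le gt_i$; that is,
when $g$ is long or $i\ge j$. Writing $\two=\{0<1\}$, we therefore have
\[ \Mnd(\cs_P)\cong\cs_{P\times\two}. \]
Put $\ck_0=\cs_1$, $\ck_1=\Mnd(\ck_0)\cong\cs_\two$ and
$\ck_2=\Mnd(\ck_1)\cong\cs_{\two\times\two}$.

\begin{theorem}\label{thm:no}
There do not exist a class $\mathfrak A$ of 2-functors, and 2-functors
$J_0\colon\ck_0\to\Mnd(\ck_0)$ and $J_1\colon\ck_1\to\Mnd(\ck_1)$, such
that:
\begin{enumerate}[(i)]
\item $\mathfrak A$ is closed under composition and contains the
automorphisms of $\ck_1$ and of $\ck_2$;
\item for $n=0,1$, each 2-functor from $\ck_n$ to $\ck_1$ or $\ck_2$ is
$GJ_n$ for a unique $G\in\mathfrak A$.
\end{enumerate}
The same is true with pseudofunctors in place of 2-functors, and with
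factorization and uniqueness required only up to equivalence.
\end{theorem}

\begin{proof}
In $\cs_P$, all invertible 2-cells and all equivalences are identities. So
pseudofunctors between these 2-categories are 2-functors, and equivalent
ones are equal. The last sentence thus follows from the first.

Every 1-cell of $\cs_P$ is a factor of every long 1-cell. So a 2-functor
$\cs_P\to\cs_Q$ which sends some long 1-cell to a short one sends all
1-cells to short ones, and is then constant. Hence \emph{non-constant
2-functors preserve long 1-cells}. In particular, for each $x\in Q$ there is
exactly one non-constant 2-functor $\langle x\rangle\colon\ck_0\to\cs_Q$
picking out $x$.

Suppose that (i) and (ii) hold. A non-constant 2-functor factors through
$J_0$, so $J_0=\langle p\rangle$ for some $p\in\two$. Let $e\colon1\to0$ be
the non-identity short 1-cell of $\ck_1$, and put $x_i=J_1(i)$. By (ii),
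$J_1$ has a retraction. So $J_1e$ is short and $x_1>x_0$. Let $\sigma$ be the
automorphism of $\ck_2$ which exchanges the factors of $\two\times\two$. The
two objects moved by $\sigma$ are incomparable, so $\sigma x_i=x_i$ for some
$i$.

Let $G\colon\ck_1\to\ck_2$ be the member of $\mathfrak A$ with
$GJ_0=\langle x_i\rangle$. By uniqueness, $\sigma G=G$.

Let $F\colon\ck_1\to\ck_1$ be bijective on objects with $F(i)=p$, and send
every non-identity 1-cell to a long one. This is a 2-functor, since a
composite in $\ck_1$ is an identity only when both factors are. Let
$H\colon\ck_2\to\ck_1$ be the member of $\mathfrak A$ with $HJ_1=F$. Then
$H$ is non-constant and $HGJ_0=\langle F(i)\rangle=J_0$. By uniqueness,
$HG=1$.

It follows that $Ge$ is a short 1-cell between distinct objects fixed by
$\sigma$. It is therefore the short 1-cell $(1,1)\to(0,0)$, which has
$J_1e$ as a factor. So the short 1-cell $e=HGe$ has the long 1-cell
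$HJ_1e=Fe$ as a factor, a contradiction.
\end{proof}

\subsection{Algebras for the 2-monad $\Mnd$}

Categories with a factorization system are the pseudoalgebras for the
2-monad $(-)^\two$ \cite{KT}. One might hope for a similar description of
the pseudoalgebras for $\Mnd$, in terms of markings or of some other
structure. In such a description the morphisms would be the
structure-preserving 2-functors, and the 2-cells would be all 2-natural
transformations between them. We finish by ruling this out.

\begin{proposition}
There is a strict $\Mnd$-algebra $(\cl,a)$ with an invertible 2-natural
transformation $1_\cl\to1_\cl$ which is not an algebra 2-cell. Thus the
forgetful 2-functor from pseudoalgebras to 2-categories is not locally
full.
\end{proposition}

\begin{proof}
Let $\cw$ be the free 2-category containing a monad $t$. It has one object,
and its 2-cells $t^n\to t^k$ are the order-preserving maps from an
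$n$-element chain to a $k$-element chain. Its only monads are $1$ and $t$.
So $\cn=\Mnd(\cw)$ has two objects, which we call $A$ and $E$ respectively.
Say that a 1-cell of $\cn$ or $\Mnd(\cn)$ has \emph{degree} $n$ if it lies
over $t^n$. There is no 2-cell $t^n\to1$ for $n>0$, so the 1-cells of $\cn$
of degree $0$ are $1_A$, $1_E$ and $\su_t\colon E\to A$. Hence $1_E$ has no
factorization other than $1_E1_E$.

We claim that the only 2-cell of $\cn$ with domain or codomain $1_E$ is its
identity. For the codomain this is clear. Given a 2-cell
$1_E\to(t^n,\phi)$, equation \eqref{eq:mnd} says that
$\phi\colon tt^n\to t^nt$ sends the first element to the last, so that
$\phi$ is constant at the last element. The axiom
$\phi\cdot\eta t^n=t^n\eta$ then forces $n=0$, proving the claim. It follows
that the only monads in $\cn$ are $\Id A$, $\Id E$, and the monad $T$ on $A$
given by $t$. We have $\Cmp T=E$.

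Form $\cl$ from $\cn$ by adjoining a 1-cell $z\colon E\to E$ and its
identity 2-cell. Put $zz=1_E$, and let composition with $z$ on either side
fix all 1-cells of $\cn$ other than $1_E$, and all 2-cells between these. By
the two previous paragraphs, $\cl$ is a 2-category. The new 1-cell carries
no monad structure. So $\Mnd(\cl)$ and $\Mnd(\Mnd(\cl))$ arise in the same
way from $\Mnd(\cn)$ and $\Mnd(\Mnd(\cn))$, by adjoining one endomorphism
$z$ of the unique object over $E$.

There are no 1-cells of degree $0$ between $\Id E$ and $T$ in either
direction, since either would involve a 2-cell $t\to1$. As $\Cmp$ preserves
degrees, it sends no non-identity 1-cell into or out of $\Id E$ to $1_E$.
Thus $\Cmp\colon\Mnd(\cn)\to\cn$ extends to a 2-functor
$a\colon\Mnd(\cl)\to\cl$ with $a(z)=z$. The algebra axioms hold for $\Cmp$
and hold at $z$, so $(\cl,a)$ is an algebra.

The components $\zeta_A=1_A$ and $\zeta_E=z$ define an invertible 2-natural
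transformation $\zeta\colon1_\cl\to1_\cl$. To be an algebra 2-cell it would
have to satisfy $\zeta a=a\Mnd(\zeta)$. At $T$, the left side is $z$ and the
right side is $1_E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DT}
D.~Dikranjan and W.~Tholen, \emph{Categorical Structure of Closure
Operators}, Kluwer, 1995.

\bibitem{Fairbanks}
A.~D. Fairbanks, Monads in 2-categories, arXiv:2605.03102, 2026.

\bibitem{Garner}
R.~Garner, The Isbell monad, \emph{Adv. Math.} 274 (2015), 516--537.

\bibitem{Kelly}
G.~M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, London Math.
Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{KT}
M.~Korostenski and W.~Tholen, Factorization systems as Eilenberg-Moore
algebras, \emph{J. Pure Appl. Algebra} 85 (1993), 57--72.

\bibitem{LM}
S.~Lack and A.~Miranda, What is the universal property of the 2-category of
monads?, \emph{Theory Appl. Categ.} 42 (2024).

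\bibitem{enhanced}
S.~Lack and M.~Shulman, Enhanced 2-categories and limits for lax morphisms,
\emph{Adv. Math.} 229 (2012), 294--356.

\bibitem{ftm2}
S.~Lack and R.~Street, The formal theory of monads II, \emph{J. Pure Appl.
Algebra} 175 (2002), 243--265.

\bibitem{CWM}
S.~Mac~Lane, \emph{Categories for the Working Mathematician}, second
edition, Springer, 1998.

\bibitem{ftm}
R.~Street, The formal theory of monads, \emph{J. Pure Appl. Algebra} 2
(1972), 149--168.

\end{thebibliography}

\end{document}
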